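\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Escape rates and intersections of random walks\\ on $p$-parabolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{$p$-parabolic} if its vertices have zero $\ell^p$ capacity. For $p=2$ this is the same as recurrence. Benjamini and Curien (2011) asked whether, for larger $p$, it still forces the random walk to be at most diffusive along a sequence of times. We prove that it does, with a sharp logarithmic gain: on every $p$-parabolic network with $p>2$ we have
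\[
\liminf_{n\to\infty}\, n^{-1/2}(\log n)^{\gamma}\, d(X_0,X_n)=0 \qquad\text{almost surely, for every $\gamma<1/(p-2)$.}
\]
The threshold $1/(p-2)$ is the one found by Dvoretzky and Erd\H{o}s for $\Z^p$. We make no assumption of stationarity or volume growth. The proof compares two bounds on the Green function along the walk: an upper bound in terms of the escape rate, valid on every transient network, and a lower bound in terms of $p$. Using a critical version of the second bound, we also prove that two independent walks intersect infinitely often on every local limit of bounded degree sphere packings in $\R^d$ with $d\leq 4$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \textbf{network} is a connected, locally finite graph $G=(V,E)$ together with conductances $c:E\to(0,\infty)$. We regard a graph as a network with $c\equiv1$. For $p>1$, the \textbf{$p$-energy} of a function $f:V\to\R$ is
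\[
\cE_p(f)=\sum_{e\in E}c(e)|\nabla f(e)|^p, \qquad\text{where } |\nabla f(xy)|=|f(x)-f(y)|,
\]
and $G$ is called \textbf{$p$-parabolic} if
\begin{equation}\label{eq:parabolic}
\inf\bigl\{\cE_p(f): f \text{ is finitely supported and } f(o)=1\bigr\}=0
\end{equation}
for some, and hence every, vertex $o$. The condition becomes weaker as $p$ increases, and when $p=2$ it holds exactly when the random walk on $G$ is recurrent. The lattice $\Z^d$ is $p$-parabolic if and only if $p\geq d$ \cite{Maeda}, so the infimal admissible $p$ can be thought of as a dimension. See \cite{Soardi,AFS} for background.

One reason to consider $p>2$ comes from geometry. A graph is \textbf{sphere packed in $\R^d$} if it is the tangency graph of a family of balls in $\R^d$ with disjoint interiors. Every finite planar graph is sphere packed in $\R^2$, and Benjamini and Schramm \cite{BS} used this to prove that local limits of bounded degree finite planar graphs, rooted at a uniform vertex, are recurrent. Benjamini and Curien \cite{BC} proved that local limits of sphere packings in $\R^d$ are $d$-parabolic provided that tangent balls have comparable radii, and Lee \cite{Lee} weakened this proviso to a bound on the degrees. Both papers point out that for $d>2$ it was unclear what $d$-parabolicity says about the random walk. Lee's heat kernel bounds for these limits are obtained instead from the volume growth of certain weighted metrics. Benjamini and Curien proposed a concrete probabilistic consequence, asking \cite[Question 7]{BC} whether the random walk on a $d$-parabolic graph must satisfy
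\begin{equation}\label{eq:question}
\liminf_{n\to\infty}\frac{d(X_0,X_n)}{\sqrt n}<\infty,
\end{equation}
where $d(\cdot,\cdot)$ denotes the graph distance.

The usual upper bounds on displacement depend on volume growth. On graphs of polynomial growth, the Varopoulos--Carne inequality \cite{Var,Carne} gives a bound of order $\sqrt{n\log n}$, which Barlow and Perkins \cite{BP} showed can be attained along a sequence of times. Ganguly, Lee, and Peres \cite{GLP} removed the logarithm at infinitely many times for \emph{stationary} random graphs of polynomial growth. A $p$-parabolic graph need not be stationary and may grow exponentially, so these results do not settle \eqref{eq:question}.

Our main theorem answers the question affirmatively, with a stronger conclusion.

\begin{theorem}\label{thm:escape}
Let $p>2$ and let $X$ be the random walk on a $p$-parabolic network. Then
\[
\liminf_{n\to\infty}\frac{(\log n)^{\gamma}}{\sqrt n}\,d(X_0,X_n)=0
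\]
almost surely for every $\gamma<1/(p-2)$.
\end{theorem}

Dvoretzky and Erd\H{o}s \cite{DE} proved that on $\Z^d$, $d\geq3$, the same quantity tends to infinity almost surely when $\gamma>1/(d-2)$. Thus the threshold is optimal, and as far as powers of $\log n$ are concerned no $d$-parabolic network has a faster lower escape rate than $\Z^d$. We do not decide the borderline case $\gamma=1/(p-2)$. When $p\leq 2$ the walk is recurrent and \eqref{eq:question} is trivial.

\begin{remark}
Parabolicity is defined in \cite{BC,Lee} using extremal length with weights on the \emph{vertices}. For bounded degree graphs, which are the setting of the main theorem of \cite{BC}, this is equivalent to \eqref{eq:parabolic}; see \cite[Section 3]{BC}. With unbounded degrees the vertex version does not imply \eqref{eq:question}. To see this, take vertices $v_0,v_1,\ldots$ and join $v_n$ to $v_{n+1}$ by $2^n$ disjoint paths of length two. The weight equal to $1/(n+1)$ at $v_n$ and zero elsewhere lies in $\ell^p$ for every $p>1$ and gives every infinite simple path infinite length, but the walk has positive speed.
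\end{remark}

Our second theorem is a counterpart of the Benjamini--Schramm recurrence theorem in dimensions three and four. A graph has the \textbf{infinite intersection property} if two independent random walks $X$ and $Y$ on it almost surely satisfy $X_i=Y_j$ for infinitely many pairs $(i,j)$. By \cite{BLPS,LPS}, this holds if and only if the wired uniform spanning forest is almost surely a single tree.

\begin{theorem}\label{thm:packing}
Let $d\leq4$ and let $(G,o)$ be a local limit of uniformly rooted finite graphs that have uniformly bounded degrees and are sphere packed in $\R^d$. Then $G$ almost surely has the infinite intersection property, and its wired uniform spanning forest is almost surely connected.
\end{theorem}

This is false in $\R^5$, since $\Z^5$ is such a limit and does not have the infinite intersection property \cite{ET}. The closest earlier result is that of Halberstam and Hutchcroft \cite{HHforest}, who proved the same conclusion for unimodular random subgraphs of $\Z^d$ with $d\leq4$. In Theorem~\ref{thm:packing} the balls may have arbitrary radii, and the limit may have exponential volume growth.

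\medskip

\noindent\textbf{About the proof.} Both theorems are proved by studying the Green function along the trajectory of the walk. Write $\bP_x$ and $\bE_x$ for the law and expectation of the walk started at $x$, which has transition probabilities $P(x,y)=c(xy)/c(x)$ with $c(x)=\sum_y c(xy)$. On a transient network with a distinguished vertex $o$, the \textbf{Green function} is
\[
g(x)=\frac1{c(x)}\sum_{n\geq0}\bP_o(X_n=x).
\]
We prove one upper bound and one lower bound on $g(X_n)$, and obtain Theorem~\ref{thm:escape} by comparing them. Both bounds are sharp on $\Z^d$, where $g(X_n)=n^{-(d-2)/2+o(1)}$ almost surely.

\medskip

\noindent\textbf{From displacement to decay of the Green function.} The upper bound holds on every transient network. It turns a power of $\log n$ in the escape rate into a power of $n$ in the Green function.

\begin{theorem}\label{thm:decay}
Let $X$ be the random walk on a transient network, started at $o$, and let $\gamma>0$. Almost surely on the event that $d(o,X_n)>\sqrt n\,(\log n)^{-\gamma}$ for all large $n$, we have
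\[
\limsup_{n\to\infty}\frac{\log g(X_n)}{\log n}\leq-\frac1{2\gamma}.
\]
\end{theorem}

The idea is that $g(X_n)$ measures how hard it is for a random walk to retrace the path of $X$ back to $o$. We cut this path into crossings of annuli and show that most crossings are hard to retrace. For fast crossings this follows from a forward--backward martingale argument of the kind introduced by Lyons and Zheng \cite{LZ} and used by Peyre \cite{Peyre} to prove the Varopoulos--Carne inequality. For slow crossings the reason is different: if they were easy to retrace, then $X$ itself would eventually make such a slow inward crossing, and would be close to $o$ at a late time.

Halberstam and Hutchcroft remark in \cite{HHcut} that they know of no general way to pass from distance estimates to decay of the Green function. They prove that an irreducible Markov chain has infinitely many cut times if its Green function almost surely decays at least polynomially along the trajectory \cite[Theorem 1.1]{HHcut}. (A \textbf{cut time} is a time $n$ such that $\{X_i:i\leq n\}$ and $\{X_i:i>n\}$ are disjoint.) Combining this with Theorem~\ref{thm:decay} gives the following.

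\begin{corollary}\label{cor:cut}
Let $X$ be the random walk on a network. If there exists $r\in\R$ such that
\[
\liminf_{n\to\infty} \frac{d(X_0,X_n)}{\sqrt n\,(\log n)^{r}}>0\qquad\text{almost surely,}
\]
then $X$ has infinitely many cut times almost surely.
\end{corollary}

This was previously known for $r>3/2$ under the further assumption that $\inf_x c(x)>0$ \cite[Theorem 1.4]{HHcut}.

\medskip

\noindent\textbf{The Green function on $p$-parabolic networks.} The lower bound is the only place where parabolicity is used.

\begin{theorem}\label{thm:green}
Let $p>2$ and let $X$ be the random walk on a transient $p$-parabolic network, started at $o$. Then $\sum_{n\geq0} g(X_n)^s=\infty$ almost surely for every $0<s<2/(p-2)$.
\end{theorem}

On manifolds, links between $p$-parabolicity and linear potential theory have been established under uniform heat kernel or Sobolev hypotheses \cite{CHS,Dev}. On graphs, volume criteria for the divergence of sums of powers of the Green function over space appear in \cite{HS}. We need a statement that holds along almost every trajectory and assumes no regularity. To get one, we kill the walk at rate roughly $g^s$ and condition it to survive. The conditioned walk is again reversible, and its current flow gives a lower bound on the $p$-capacity of the original network. (Position-dependent killing is used for a different purpose in \cite{HHcut}.)

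The exponent relevant to intersections is $s=1$, which for $p=4$ is exactly the endpoint missing from Theorem~\ref{thm:green}. We show that the endpoint can be included when the infimum in \eqref{eq:parabolic} is approached at a certain logarithmic rate, and we verify this rate for limits of packings using the weighted metrics of Lee \cite{Lee}. An intersection criterion from \cite{HHforest} then gives Theorem~\ref{thm:packing}.

\section{From displacement to decay of the Green function}\label{sec:decay}

In this section we prove Theorem~\ref{thm:decay}. We fix a transient network and a vertex $o$ throughout, and write $|x|=d(o,x)$.

\subsection{Time reversal and the distance martingale}

We start with two standard tools. The first compares the reversal of the walk with an ordinary random walk. Let $A$ be a finite set of vertices not containing $o$. If $X$ starts at $o$ and visits $A$, let $L$ be the time of its last visit to $A$, and let $Y^A$ be the path $(X_L,X_{L-1},\ldots)$ stopped when it first reaches $o$. For a walk started at any vertex, let $X^o$ be the path $X$ stopped when it first reaches $o$, if it does so.

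\begin{lemma}\label{lem:reversal}
For every non-empty finite set $A\not\ni o$ and every set $\cB$ of finite paths,
\[
\bP_o\bigl(X \text{ visits } A,\ Y^A\in\cB\bigr)\leq\max_{x\in A}\frac{g(o)}{g(x)}\,\bP_x\bigl(X\text{ visits }o,\ X^o\in\cB\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reversal}]
For $x\in A$ let $q(x)=\bP_x(X\text{ visits }o,\ X^o\in\cB)$ and let $e_A(x)=\bP_x(X_n\notin A \text{ for all } n\geq1)$. By reversibility, the probability of following a given path from $o$ to $x$ is $c(x)/c(o)$ times the probability of following its reversal. Splitting a path at its first visit to $o$ shows that the paths from $x$ to $o$ whose initial piece lies in $\cB$ have total probability $q(x)\sum_n\bP_o(X_n=o)=q(x)c(o)g(o)$. Summing over the possible values of $(X_0,\ldots,X_L)$, we obtain
\[
\bP_o\bigl(X \text{ visits } A,\ Y^A\in\cB\bigr)=\sum_{x\in A}e_A(x)c(x)g(o)q(x).
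\]
The claim follows since $\sum_{x\in A}e_A(x)c(x)g(x)=\bP_o(X\text{ visits }A)\leq1$.
\end{proof}

The second tool is the martingale part of the distance to $o$. Define
\[
h(x)=\bE_x|X_1|-|x|\in[-1,1]\qquad\text{and}\qquad M_n=|X_n|-|X_0|-\sum_{i=0}^{n-1}h(X_i).
\]
Under each $\bP_x$, the process $M$ is a martingale whose increments lie, given the past, in an interval of length $2$. The maximal Azuma--Hoeffding inequality therefore gives
\begin{equation}\label{eq:azuma}
\bP_x\Bigl(\max_{n\leq t}|M_n|\geq r\Bigr)\leq2\exp\Bigl(-\frac{r^2}{2t}\Bigr)\qquad\text{for all $x\in V$ and $r,t>0$.}
\end{equation}
What matters for us is that the sum of $h$ along a path changes by at most $2$ when the path is reversed, whereas the increment of $|\cdot|$ changes sign.

\subsection{Proof of Theorem~\ref{thm:decay}}

Fix $\gamma>0$ and put $\psi(n)=\sqrt n\,(\log n)^{-\gamma}$. Fix $N\geq2$ and let
\[
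\Omega_N=\{|X_n|>\psi(n)\text{ for every }n\geq N\}.
\]
Fix also $0<a<1/\gamma$, and for $k\geq1$ define the finite set
\[
A_k=\bigl\{x\in V: e^k\leq|x|<e^{k+1}\text{ and } g(x)>e^{-ak}\bigr\}.
\]
The theorem will follow from the next proposition.

\begin{proposition}\label{prop:summable}
We have $\sum_{k\geq1}\bP_o(\Omega_N\cap\{X\text{ visits }A_k\})<\infty$.
\end{proposition}

\noindent\textbf{Choice of scales.} Choose $\eta\in(0,1)$ small enough that
\[
b:=\frac{(1-\eta)^2}{\gamma+2\eta}>a.
\]
From now on $k$ is assumed to be large in terms of $\gamma$, $\eta$, and $N$. We set
\[
\Lambda=\lceil k^{\gamma+2\eta}\rceil,\qquad J=\lfloor k/\log\Lambda\rfloor,\qquad \delta=k^{\eta-1},
\]
and for $0\leq j\leq J$ we define a radius and two times by
\[
R_j=\Lambda^j,\qquad t_j=k^{-2\eta}R_j^2,\qquad T_j=k^{2\gamma+\eta}R_j^2.
\]
Note that $R_J\leq e^k$ and that $J\log k=(1+o(1))k/(\gamma+2\eta)$. Since $\Lambda^2\geq k^{2\gamma+4\eta}$, we have
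\begin{equation}\label{eq:windows}
T_{j-1}\leq t_j\qquad\text{and}\qquad 2T_j<t_{j+2}
\end{equation}
whenever the indices are in range. The function $\psi$ is eventually increasing, $T_0\to\infty$ as $k\to\infty$, and $\log T_j\leq3k$. Hence every $n\geq T_j$ satisfies $n\geq N$ and
\[
\psi(n)\geq\psi(T_j)\geq R_j\,k^{\gamma+\eta/2}(3k)^{-\gamma}\geq R_j.
\]
Together with \eqref{eq:windows}, this shows that on the event $\Omega_N$ we have, for every $1\leq j\leq J$,
\begin{equation}\label{eq:deadline}
|X_n|\leq R_j\ \Longrightarrow\ n<T_j,\qquad\qquad |X_n|\leq R_{j-1}\ \Longrightarrow\ n<t_j.
\end{equation}

For $1\leq j\leq J$, call a vertex $y$ \textbf{$j$-exposed} if
\[
\bP_y\bigl(|X_m|\leq R_{j-1}\text{ for some }m\in[t_j,T_j]\bigr)\geq\delta.
\]
This is a deterministic property of $y$. Let $\cJ$ be the random set of $j\in\{1,\ldots,J\}$ for which $X_n$ is $j$-exposed for some $n\in[t_j,T_j]$. Each element of $\cJ$ gives the walk a chance to violate \eqref{eq:deadline}, so there cannot be many of them on $\Omega_N$.

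\begin{lemma}\label{lem:exposed}
We have $\bP_o(\Omega_N\cap\{|\cJ|>\eta J\})\leq2\exp(-\delta\eta J/2)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exposed}]
Let $H_j$ be the event that $|X_n|\leq R_{j-1}$ for some $n\in[t_j,2T_j]$, and let
\[
Z_j=\mathbf 1(j\notin\cJ)+(1-\delta)^{-1}\mathbf 1(j\in\cJ\text{ and $H_j$ does not occur}).
\]
Applying the strong Markov property at the first time in $[t_j,T_j]$ at which the walk is at a $j$-exposed vertex gives $\bE_o[Z_j\mid (X_n)_{n<t_j}]\leq1$. The variable $Z_j$ is determined by the walk up to time $2T_j$. It follows from \eqref{eq:windows} that the product of the $Z_j$ over even $j$ has expectation at most $1$, and likewise over odd $j$. On $\Omega_N$ none of the events $H_j$ occurs, by \eqref{eq:deadline}. If in addition $|\cJ|>\eta J$, then one of the two products is at least $(1-\delta)^{-\eta J/2}$. The claim follows by Markov's inequality.
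\end{proof}

We next describe a set of inward paths that a random walk rarely follows. Let $(y_i)$ be a finite or infinite path with $|y_0|\geq R_J$, and let $\tau_j$ be the first index with $|y_i|=R_j$. If $1\leq j\leq J$ and $\tau_{j-1}<\infty$, we call the piece of the path between $\tau_j$ and $\tau_{j-1}$ its \textbf{$j$th crossing}, and write $s_j=\tau_{j-1}-\tau_j$ for its duration. We say that this crossing is \textbf{unlikely} if one of the following holds:
\begin{enumerate}
\item[(i)] $s_j<t_j$ and $\sum_{\tau_j\leq i<\tau_{j-1}}h(y_i)\geq0$;
\item[(ii)] $t_j\leq s_j\leq T_j$ and $y_{\tau_j}$ is not $j$-exposed.
\end{enumerate}
Let $\cB$ be the set of paths with at least $(1-\eta)J$ unlikely crossings.

\begin{lemma}\label{lem:unlikely}
As $k\to\infty$ we have $\bP_x(X\in\cB)\leq e^{-(b-o(1))k}$, uniformly over $x$ with $|x|\geq R_J$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:unlikely}]
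Condition on the walk up to the stopping time $\tau_j$, on the event that this time is finite. If (i) holds then
\[
M_{\tau_{j-1}}-M_{\tau_j}\leq R_{j-1}-R_j\leq-R_j/2,
\]
and this increment is made in fewer than $t_j$ steps. By \eqref{eq:azuma}, this has conditional probability at most $2\exp(-k^{2\eta}/8)\leq\delta$. The conditional probability of (ii) is at most $\delta$ by the definition of an exposed vertex. Whether the $j$th crossing is unlikely is determined by the walk up to time $\tau_{j-1}$, so any given $m$ crossings are all unlikely with probability at most $(2\delta)^m$. A union bound now gives
\[
\bP_x(X\in\cB)\leq2^J(2\delta)^{(1-\eta)J}\leq4^J\exp\bigl(-(1-\eta)^2J\log k\bigr)=e^{-(b-o(1))k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summable}]
Let $\mathcal G_k$ be the event that $\Omega_N$ occurs, that $|\cJ|\leq\eta J$, and that
\begin{equation}\label{eq:smallM}
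\max_{n\leq2t_j}|M_n|\leq R_j/8\qquad\text{for every }1\leq j\leq J.
\end{equation}
By Lemma~\ref{lem:exposed} and \eqref{eq:azuma},
\[
\bP_o(\Omega_N\setminus\mathcal G_k)\leq2\exp(-\delta\eta J/2)+2J\exp(-k^{2\eta}/256).
\]
This is summable in $k$, since $\delta J$ is of order $k^\eta/\log k$.

Suppose that $\mathcal G_k$ occurs and that $X$ visits $A_k$. We claim that $Y=Y^{A_k}$ belongs to $\cB$. The path $Y$ starts at distance at least $e^k\geq R_J$ from $o$ and ends at $o$, so it completes all $J$ crossings. Let $\tau_j$ and $s_j$ refer to $Y$, and let $\ell_j=L-\tau_j$ be the time of $X$ that corresponds to $\tau_j$. Then $|X_{\ell_j}|=R_j$ and $s_j=\ell_j-\ell_{j-1}$, while \eqref{eq:deadline} gives
\[
\ell_j<T_j\qquad\text{and}\qquad\ell_{j-1}<t_j\qquad\text{for every $1\leq j\leq J$.}
\]
Take $j\in\{1,\ldots,J\}\setminus\cJ$. If $s_j\geq t_j$, then $t_j\leq s_j\leq\ell_j<T_j$. Since $j\notin\cJ$, the vertex $Y_{\tau_j}=X_{\ell_j}$ is not $j$-exposed, and (ii) holds. If instead $s_j<t_j$, then $\ell_j<2t_j$, and \eqref{eq:smallM} gives
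\[
\sum_{\tau_j\leq i<\tau_{j-1}}h(Y_i)=\sum_{\ell_{j-1}<i\leq\ell_j}h(X_i)\geq (R_j-R_{j-1})-(M_{\ell_j}-M_{\ell_{j-1}})-2\geq\frac{R_j}4-2\geq0,
\]
so that (i) holds. Thus $Y$ has at least $J-|\cJ|\geq(1-\eta)J$ unlikely crossings, as claimed.

A walk that visits $o$ completes all of its crossings before doing so, so that $X^o\in\cB$ implies $X\in\cB$. Since $g>e^{-ak}$ on $A_k$, Lemmas~\ref{lem:reversal} and~\ref{lem:unlikely} yield
\[
\bP_o(\mathcal G_k\cap\{X\text{ visits }A_k\})\leq g(o)\,e^{ak}\,e^{-(b-o(1))k}.
\]
This is summable because $b>a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Proposition~\ref{prop:summable} and the Borel--Cantelli lemma, almost surely on $\Omega_N$ the walk visits only finitely many of the sets $A_k$. Since $|X_n|\to\infty$, it follows that
\[
g(X_n)\leq e^{-a\lfloor\log|X_n|\rfloor}\leq e^a|X_n|^{-a}\leq e^a\psi(n)^{-a}=n^{-a/2+o(1)}
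\]
for all large $n$. We conclude by letting $N\uparrow\infty$ and $a\uparrow1/\gamma$ along sequences.
\end{proof}

\section{The Green function on $p$-parabolic networks}\label{sec:green}

In this section we prove Theorem~\ref{thm:green} and deduce Theorem~\ref{thm:escape}. We also prove the endpoint version of Theorem~\ref{thm:green} that is needed in Section~\ref{sec:packing}.

\subsection{A flow from the conditioned walk}

It is classical that lower bounds on $p$-capacity can be obtained from flows \cite{Soardi}. The next proposition extracts a suitable flow from a hypothesis that need only hold with positive probability. The size of this flow on an edge $e$ is $c(e)\rho(e)\beta(e)$, where $c(e)\rho(e)$ is an expected number of traversals of $e$ in one direction and $\beta(e)$ is the proportion of them not cancelled by traversals in the other direction.

\begin{proposition}\label{prop:flow}
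Let $G$ be a transient network, let $s>0$, and suppose that $\bP_o(\sum_n g(X_n)^s<\infty)>0$. Then there exist a constant $K<\infty$ and functions $\rho:E\to(0,K]$ and $\beta:E\to[0,1]$ with the following properties:
\begin{enumerate}
\item[(a)] $|f(o)|\leq\sum_e c(e)\rho(e)\beta(e)|\nabla f(e)|$ for every finitely supported $f:V\to\R$.
\item[(b)] $\sum_e c(e)\rho(e)^{1+s}<\infty$.
\item[(c)] $\sum_{e:\rho(e)\geq\lambda}c(e)\rho(e)\beta(e)^2\leq2\log(1+K/\lambda)$ for every $\lambda>0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Write $w=g^s$ and define
\[
W=\prod_{n\geq0}\frac1{1+w(X_n)}\in[0,1]\qquad\text{and}\qquad u(x)=\bE_x[W].
\]
Our hypothesis says that $u(o)>0$. The Markov property gives $(1+w(x))u(x)=\sum_yP(x,y)u(y)$, so that $u$ is positive everywhere by connectivity. Consider the new conductances
\[
c'(xy)=c(xy)u(x)u(y),
\]
for which $c'(x)=c(x)(1+w(x))u(x)^2$. The law $\bP'_o$ of the associated random walk gives a finite path $o=x_0,\ldots,x_n$ probability
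\[
\frac{u(x_n)}{u(o)}\prod_{i=0}^{n-1}\frac{P(x_i,x_{i+1})}{1+w(x_i)}=\frac1{u(o)}\bE_o\bigl[W\,\mathbf 1(X_i=x_i\text{ for all }i\leq n)\bigr].
\]
Thus $\bP'_o$ has density $W/u(o)$ with respect to $\bP_o$. In particular the new network is transient. Let $g'$ be its Green function and let $K=g'(o)=\max g'$. Label the endpoints of each edge $e$ as $e^+$ and $e^-$ in such a way that $g'(e^+)\geq g'(e^-)$, and set
\[
\rho(e)=u(e^+)u(e^-)g'(e^+)\qquad\text{and}\qquad\beta(e)=1-\frac{g'(e^-)}{g'(e^+)}.
\]
Since $u\leq1$ we have $\rho(e)\leq g'(e^+)\leq K$. Note also that $c(e)\rho(e)=c'(e)g'(e^+)$.

To prove (a), recall that $\sum_yc'(xy)(g'(x)-g'(y))=\mathbf 1(x=o)$. Summation by parts gives
\[
f(o)=\sum_e c'(e)\bigl(g'(e^+)-g'(e^-)\bigr)\bigl(f(e^+)-f(e^-)\bigr)=\sum_ec(e)\rho(e)\beta(e)\bigl(f(e^+)-f(e^-)\bigr)
\]
for every finitely supported $f$, as required.

To prove (b), observe that the expected number of steps from $e^+$ to $e^-$ is $c(e)\rho(e)$ under $\bP'_o$ and $c(e)g(e^+)$ under $\bP_o$. The density of $\bP_o'$ is at most $1/u(o)$, so $\rho(e)\leq g(e^+)/u(o)$. It follows that
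\[
\sum_ec(e)\rho(e)^{1+s}\leq\frac1{u(o)^s}\sum_xc'(x)g'(x)w(x)=\frac1{u(o)^{1+s}}\bE_o\Bigl[\sum_{n\geq0}W\,w(X_n)\Bigr]\leq\frac1{u(o)^{1+s}},
\]
where the last step uses the inequality $\sum_{n\leq m}w(X_n)\leq\prod_{n\leq m}(1+w(X_n))$.

To prove (c), let $\Phi(t)=\log(1+t/\lambda)$. For a finite set $S\ni o$, let $g'_S$ be the Green function of the new walk killed on leaving $S$. The function $\Phi(g'_S)$ vanishes outside $S$, so summation by parts gives
\[
\sum_ec'(e)\bigl(g'_S(e^+)-g'_S(e^-)\bigr)\bigl(\Phi(g'_S(e^+))-\Phi(g'_S(e^-))\bigr)=\Phi(g'_S(o))\leq\Phi(K).
\]
Every summand is non-negative, and $g'_S\uparrow g'$ as $S\uparrow V$. By Fatou's lemma the same upper bound holds with $g'$ in place of $g'_S$. Since $\Phi$ is concave with $\Phi'(t)=1/(\lambda+t)$, we deduce that
\[
\sum_ec'(e)\frac{\bigl(g'(e^+)-g'(e^-)\bigr)^2}{\lambda+g'(e^+)}\leq\Phi(K).
\]
If $\rho(e)\geq\lambda$ then $g'(e^+)\geq\lambda$, and the corresponding summand is at least $\frac12c'(e)g'(e^+)\beta(e)^2=\frac12c(e)\rho(e)\beta(e)^2$. This proves (c).
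\end{proof}

\subsection{Proof of Theorems~\ref{thm:green} and~\ref{thm:escape}}

Let $p>2$, let $0<s\leq2/(p-2)$, and define
\[
\eps=\frac{2-s(p-2)}p\geq0,\qquad\text{so that}\qquad\frac{1+\eps}2+(1+s)\frac{p-2}{2p}=1.
\]
Let $\rho$ and $\beta$ be non-negative functions on $E$. Since $\frac1p+\frac12+\frac{p-2}{2p}=1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{e\in F}c\rho\beta|\nabla f|\leq\cE_p(f)^{1/p}\Bigl(\sum_{e\in F}c\rho^{1+\eps}\beta^2\Bigr)^{1/2}\Bigl(\sum_{e\in F}c\rho^{1+s}\Bigr)^{(p-2)/(2p)}
\end{equation}
for every $F\subseteq E$ and every finitely supported $f$, where we have dropped the argument $e$ from the notation.

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Suppose that $s<2/(p-2)$ and that $\sum_ng(X_n)^s$ is finite with positive probability. Let $K$, $\rho$, and $\beta$ be as in Proposition~\ref{prop:flow}. In this case $\eps>0$. Grouping the edges according to the integer $i\geq0$ for which $2^{-i-1}K<\rho(e)\leq2^{-i}K$ and applying (c), we find that
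\[
\sum_ec\rho^{1+\eps}\beta^2\leq\sum_{i\geq0}(2^{-i}K)^\eps\cdot2\log(1+2^{i+1})<\infty.
\]
Together with (a), (b), and \eqref{eq:holder}, this shows that there is a constant $C<\infty$ such that $|f(o)|\leq C\cE_p(f)^{1/p}$ for every finitely supported $f$. Hence the network is not $p$-parabolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
We may assume that the network is transient and that $\gamma>0$. Let $o=X_0$, and choose $\gamma_1$ and $s$ with $2\gamma<2\gamma_1<s<2/(p-2)$. Consider the event that $d(o,X_n)>\sqrt n\,(\log n)^{-\gamma_1}$ for all large $n$. By Theorem~\ref{thm:decay}, almost surely on this event we have $g(X_n)^s\leq n^{-s/(2\gamma_1)+o(1)}$, which is summable. Theorem~\ref{thm:green} therefore implies that the event has probability zero. Thus $d(o,X_n)\leq\sqrt n\,(\log n)^{-\gamma_1}$ infinitely often almost surely, and the claim follows since $\gamma<\gamma_1$.
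\end{proof}

At the endpoint $s=2/(p-2)$ we have $\eps=0$, and the middle sum on the right of \eqref{eq:holder} may diverge. By (c) it does so at most logarithmically, which leads to the following criterion.

\begin{proposition}\label{prop:endpoint}
Let $p>2$ and let $G$ be a transient graph with unit conductances. Suppose that there exist finitely supported functions $f_k$ with $f_k(o)=1$, and numbers $N_k\to\infty$, such that $\nabla f_k$ is non-zero on at most $N_k$ edges and
\[
\sup_k\,(\log N_k)^{p/2}\,\cE_p(f_k)<\infty.
\]
Then $\sum_ng(X_n)^{2/(p-2)}=\infty$ almost surely under $\bP_o$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:endpoint}]
Suppose otherwise, and apply Proposition~\ref{prop:flow} with $s=2/(p-2)$. Let $E_k$ be the set of edges on which $\nabla f_k\neq0$. Using (c) with $\lambda=1/N_k$, and bounding the terms with $\rho(e)<1/N_k$ trivially, gives
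\[
\sum_{e\in E_k}\rho\beta^2\leq2\log(1+KN_k)+1.
\]
Let $F_0$ be any finite set of edges. By (a), and \eqref{eq:holder} with $F=E_k\setminus F_0$, we have
\[
1\leq K|F_0|\,\cE_p(f_k)^{1/p}+\cE_p(f_k)^{1/p}\bigl(2\log(1+KN_k)+1\bigr)^{1/2}\Bigl(\sum_{e\notin F_0}\rho^{1+s}\Bigr)^{(p-2)/(2p)}.
\]
The first term tends to zero as $k\to\infty$. In the second term, the product of the first two factors is bounded as $k\to\infty$ and does not depend on $F_0$. By (b), the last factor can be made arbitrarily small by choosing $F_0$ large. This is a contradiction.
\end{proof}

\section{Intersections on limits of sphere packings}\label{sec:packing}

In this section we prove Theorem~\ref{thm:packing}. We first recall the two external results that we use, and then state and prove a more general theorem.

\medskip

\noindent\textbf{Unimodular random graphs.} A random rooted graph $(G,o)$, possibly with marks on its vertices, is \textbf{unimodular} if
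\[
\mathbb E\sum_{x}F(G,o,x)=\mathbb E\sum_xF(G,x,o)
\]
for every non-negative measurable function $F$ of the isomorphism class of the doubly rooted marked graph. This identity is called the \textbf{mass-transport principle}. Local limits of uniformly rooted finite graphs are unimodular; see \cite{AL}. We will use the following criterion of Halberstam and Hutchcroft.

\begin{proposition}[{\cite[Proposition 4.3]{HHforest}}]\label{prop:HH}
Let $(G,o)$ be a unimodular random rooted graph with $\mathbb E[\deg(o)^2]<\infty$, and let $X$ and $Y$ be conditionally independent random walks on $G$ started at $o$. If the conditional expectation of $\#\{(i,j):X_i=Y_j\}$ given $(G,o)$ and $Y$ is almost surely infinite, then $G$ almost surely has the infinite intersection property.
\end{proposition}

This conditional expectation is infinite when $G$ is recurrent, and equals $\sum_j\deg(Y_j)g(Y_j)$ when $G$ is transient. To apply the criterion it is therefore enough to prove that
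\begin{equation}\label{eq:goal}
\sum_{n\geq0}g(X_n)=\infty\qquad\text{almost surely on the event that $G$ is transient.}
\end{equation}
Since $2/(p-2)>1$ when $2<p<4$, Theorem~\ref{thm:green} has the following immediate consequence.

\begin{corollary}
Let $(G,o)$ be a unimodular random rooted graph with $\mathbb E[\deg(o)^2]<\infty$. If $G$ is almost surely $p$-parabolic for some $p<4$, then it almost surely has the infinite intersection property.
\end{corollary}

\noindent\textbf{Gauged conformal growth.} To reach dimension four we need quantitative information. Given a weight $\omega:V\to[0,\infty)$, assign each edge $xy$ the length $\ell_\omega(xy)=(\omega(x)+\omega(y))/2$. Write $d_\omega$ for the resulting path pseudometric and $B_\omega(x,R)$ for its closed balls. Following Lee \cite{Lee}, we say that a unimodular random rooted graph $(G,o)$ has \textbf{gauged $d$-dimensional conformal growth} if there is a constant $C$ such that, for every $R\geq1$, there is a random weight $\omega$ for which the marked graph $(G,o,\omega)$ is unimodular and
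\begin{equation}\label{eq:gauged}
\mathbb E[\omega(o)^d]=1\qquad\text{and}\qquad|B_\omega(o,R)|\leq CR^d\quad\text{almost surely.}
\end{equation}
The weight is allowed to depend on $R$.

\begin{theorem}[{\cite[Theorem 1.8 and Remark 1.2]{Lee}}]\label{thm:Lee}
For $d\geq2$, every local limit of uniformly rooted finite graphs that are sphere packed in $\R^d$ has gauged $d$-dimensional conformal growth.
\end{theorem}

A graph that is sphere packed in $\R^d$ for some $d\leq4$ is also sphere packed in $\R^4$. Theorem~\ref{thm:packing} is therefore a special case of the following result.

\begin{theorem}\label{thm:general}
Let $(G,o)$ be a unimodular random rooted graph whose degrees are bounded by a constant $\Delta$. If $(G,o)$ has gauged $4$-dimensional conformal growth, then $G$ almost surely has the infinite intersection property.
\end{theorem}

The remaining task is to construct test functions for Proposition~\ref{prop:endpoint}.

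\begin{lemma}\label{lem:cutoff}
Under the hypotheses of Theorem~\ref{thm:general}, there exist a constant $C'$ and random functions $f_k:V\to[0,1]$, $k\geq1$, such that $f_k(o)=1$, the support of $f_k$ has at most $C'2^{4k}$ vertices, and $\mathbb E[\cE_4(f_k)]\leq C'k^{-2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
For each $j\geq0$ let $\omega_j$ satisfy \eqref{eq:gauged} with $d=4$ and $R=2^j$. We may couple these weights so that $(G,o,(\omega_j)_{j\geq0})$ is unimodular. Indeed, give the vertices independent uniform labels, so that the labelled graph has no non-trivial automorphisms. By the mass-transport principle, the conditional law of $\omega_j$ given the labelled rooted graph does not depend on the position of the root. Sampling the weights independently from these conditional laws gives the required coupling.

Fix $k\geq1$ and let $\omega=\max_{0\leq j\leq k}\omega_j$. Increasing a weight shrinks its balls, so that
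\begin{equation}\label{eq:maxweight}
\mathbb E[\omega(o)^4]\leq k+1\qquad\text{and}\qquad|B_\omega(o,2^j)|\leq C2^{4j}\quad\text{for all }0\leq j\leq k.
\end{equation}
Define $f_k(x)=\varphi(d_\omega(o,x))$, where
\[
\varphi(t)=\begin{cases}1&t\leq1,\\ 1-k^{-1}\log_2t&1\leq t\leq2^k,\\ 0&t\geq2^k.\end{cases}
\]
Then $f_k(o)=1$, and the support of $f_k$ has at most $C2^{4k}$ vertices.

Let $e$ be an edge with $\nabla f_k(e)\neq0$, let $y$ be its endpoint closest to $o$ in $d_\omega$, and let $j\geq0$ be minimal with $d_\omega(o,y)\leq2^j$. Then $j\leq k$, and the Lipschitz constant of $\varphi$ on $[d_\omega(o,y),\infty)$ is at most $2^{1-j}/(k\log2)\leq3\cdot2^{-j}/k$. Hence $|\nabla f_k(e)|\leq3\cdot2^{-j}\ell_\omega(e)/k$. Writing $m(y)=\sum_{e\ni y}\ell_\omega(e)^4$, we obtain
\[
\cE_4(f_k)\leq\frac{81}{k^4}\sum_{j=0}^k2^{-4j}\sum_{y\in B_\omega(o,2^j)}m(y).
\]
By convexity, $\ell_\omega(xy)^4\leq(\omega(x)^4+\omega(y)^4)/2$. The mass-transport principle therefore gives
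\[
\mathbb E[m(o)]\leq\mathbb E[\deg(o)\omega(o)^4]\leq\Delta(k+1).
\]
Applying it once more, together with \eqref{eq:maxweight}, gives
\[
\mathbb E\sum_{y\in B_\omega(o,2^j)}m(y)=\mathbb E\bigl[m(o)\,|B_\omega(o,2^j)|\bigr]\leq C\Delta(k+1)2^{4j}.
\]
It follows that $\mathbb E[\cE_4(f_k)]\leq81C\Delta(k+1)^2k^{-4}$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:packing}]
Let $f_k$ be as in Lemma~\ref{lem:cutoff}. The gradient of $f_k$ is non-zero on at most $N_k=\Delta C'2^{4k}$ edges, and $\log N_k=O(k)$. By Fatou's lemma, $\liminf_kk^2\cE_4(f_k)<\infty$ almost surely. Thus, almost surely on the event that $G$ is transient, some subsequence of $(f_k)$ satisfies the hypotheses of Proposition~\ref{prop:endpoint} with $p=4$. That proposition gives \eqref{eq:goal}, and Theorem~\ref{thm:general} follows from Proposition~\ref{prop:HH}. Theorem~\ref{thm:packing} then follows from Theorem~\ref{thm:Lee}.
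\end{proof}

\begin{remark}
Lee proves Theorem~\ref{thm:Lee} more generally for graphs that are uniformly quasi-packed in an Ahlfors $d$-regular metric measure space. Theorem~\ref{thm:general} therefore also applies to bounded degree limits of such packings in any Ahlfors $4$-regular space. This includes packings of balls in the Heisenberg group with its Carnot--Carath\'eodory metric.
\end{remark}

\end{document}
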